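\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=3.5cm,right=3.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{A short proof of the Hopf bifurcation theorem\\ for a mean-field model of spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the McKean--Vlasov equation that describes a large network of integrate-and-fire neurons with random spiking. Cormier, Tanr\'e and Veltz gave spectral conditions under which a unique branch of periodic solutions bifurcates from an invariant measure. We give a short proof of their theorem, under the same assumptions. It rests on one observation: the current of a periodic solution solves an explicit scalar equation that does not contain the coupling constant, and the coupling constant is a first integral of this equation. The implicit function theorem then gives the branch directly. The original statement also asserts an exact relation between the coupling constant and the mean current. We prove this relation up to a term quadratic in the amplitude, and we show by an example that the exact relation is false.
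\end{abstract}

\section{Introduction}
The membrane potential of a typical neuron in a large excitatory network can be modelled by the McKean--Vlasov equation
\begin{equation}\label{eq:NL}
X_t=X_0+\int_0^t b(X_u)\,du+J\int_0^t\E f(X_u)\,du-\int_0^t\!\!\int_{\R_+}X_{u-}\ind{z\le f(X_{u-})}\,\mathbf N(du,dz).
\end{equation}
The data are a drift $b:\R_+\to\R$, a spiking rate $f:\R_+\to\R_+$ and a coupling constant $J\ge0$. The Poisson measure $\mathbf N$ on $\R_+^2$ has intensity $du\,dz$ and is independent of $X_0\ge0$. Thus the potential is reset to $0$ at rate $f(X_t)$, and otherwise moves with velocity $b(X_t)+a(t)$. We call $a(t):=J\,\E f(X_t)$ the \emph{current} of the solution. Our purpose is to give a short proof of the Hopf bifurcation theorem for \eqref{eq:NL}, due to Cormier, Tanr\'e and Veltz \cite{Hopf}.

\subsubsection*{Literature}
Equations of this type are derived from finite networks in \cite{DGLP,FL}. Convergence to equilibrium for small $J$ is proved in \cite{CTV}, and a spectral criterion for local stability is given in \cite{Cor}. The proof of the bifurcation theorem in \cite{Hopf} has two stages. The first constructs the asymptotic firing rate $\rho_{\ba}$ of a neuron forced by a periodic current $\ba$, from the invariant measure of a Markov chain of phases, and establishes its regularity in $\ba$ (see also \cite{Cor2} on this forced problem). The second solves $\ba=J\rho_{\ba}$ by a Lyapunov--Schmidt reduction. We show that the forced problem need not be solved at all.

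Several of our ingredients are known. The renewal equation for the activity of a population, its conservation law and its linearization are classical in neuroscience \cite{Ger}. In \cite{Hopf} the first two serve to define $\rho_{\ba}$, and we use the same rescaling of time as that paper. The factorization \eqref{eq:factor} of the characteristic function comes from \cite{Cor}; we reprove it. Dividing by the amplitude in order to apply the implicit function theorem is the method of Crandall and Rabinowitz \cite{CR}. Ducrot, Kang and Magal \cite{DKM} applied that method to a scalar renewal equation, and Section~\ref{sec:roots} is close to their argument. Their theorem does not cover \eqref{eq:NL}, since our kernel depends on the unknown and $0$ is always a characteristic root. Finally, the idea of using the position on a line of equilibria in place of a parameter appears in \cite{FLA}.

\subsubsection*{Conditions on the drift and on the spiking rate}
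All our assumptions are those of \cite{Hopf}.
\begin{assumption}\label{as:b}
The function $b$ is $\mathcal C^2$, the derivatives $b'$ and $b''$ are bounded, and $b(0)\ge0$.
\end{assumption}
\begin{assumption}\label{as:f}
The function $f$ is $\mathcal C^2$ and strictly increasing, and $f''/f$ is bounded on $[1,\infty)$. For each $A>0$, $Af'-f$ is bounded above. For some $C_f$ and all $x,y\ge0$,
\[ f(xy)\le C_f(1+f(x))(1+f(y)),\qquad |b(x)|\le C_f(1+f(x)). \]
\end{assumption}
Iterating $f(2x)\le C(1+f(x))$ shows that $f$ has polynomial growth. So we may fix $p$ such that
\begin{equation}\label{eq:growth}
f(x)+|f'(x)|+|f''(x)|\le C(1+x)^p .
\end{equation}

\subsubsection*{The Volterra integral equation}
Let $\ba:\R\to\R_+$ be bounded and measurable. Let $t\mapsto\varphi^{\ba}_{t,s}(x)$ be the solution of $\dot y=b(y)+a(t)$ that equals $x$ at time $s$, and put
\[
H^x_{\ba}(t,s):=\exp\Big(-\int_s^t f(\varphi^{\ba}_{u,s}(x))\,du\Big),\qquad
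K^x_{\ba}(t,s):=f(\varphi^{\ba}_{t,s}(x))H^x_{\ba}(t,s)=-\partial_tH^x_{\ba}(t,s).
\]
We omit the superscript $x$ when $x=0$. Let $Y$ solve \eqref{eq:NL} with $a(u)$ in place of $J\,\E f(X_u)$, starting at time $s$ with law $\nu$, and let $r(u):=\E f(Y_u)$. For every Borel function $g\ge0$,
\begin{equation}\label{eq:last}
\E g(Y_t)=\int g(\varphi^{\ba}_{t,s}(x))H^x_{\ba}(t,s)\,\nu(dx)+\int_s^t g(\varphi^{\ba}_{t,u}(0))H_{\ba}(t,u)\,r(u)\,du .
\end{equation}
This is the decomposition at the last spike \cite[Prop.~19]{CTV}. The first term accounts for the paths with no spike. For the second, the spike times have mean measure $r(u)\,du$, and by the strong Markov property a spike at time $u$ is the last one before $t$ with probability $H_{\ba}(t,u)$.

The function $r$ is locally integrable, because the spiking intensity is locally bounded after the first spike. For $g=f$, \eqref{eq:last} is a Volterra equation for $r$ with the locally bounded kernel $K_{\ba}$. By Gr\"onwall's lemma it has only one locally integrable solution.

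\subsubsection*{The invariant measures and their linear response}
For a constant current $\alpha>0$ we take $s=0$ and write $\varphi^\alpha_t$, $H^x_\alpha(t)$ and $K^x_\alpha(t)$. We write $r^x_\alpha$ for the rate $r$ when $\nu=\delta_x$. The invariant probability measure of $Y$ is given by
\begin{equation}\label{eq:inv}
\nu^\infty_\alpha(g)=\gamma(\alpha)\int_0^\infty g(\varphi^\alpha_u(0))H_\alpha(u)\,du,\qquad
\frac1{\gamma(\alpha)}=\int_0^\infty H_\alpha(u)\,du .
\end{equation}
It is invariant for \eqref{eq:NL} when $J$ equals $J(\alpha):=\alpha/\gamma(\alpha)$. We work near a value $\alpha_0>0$ at which the flow is not degenerate.
\begin{assumption}\label{as:flow}
Let $\sigma:=\inf\{x\ge0:\ b(x)+\alpha_0=0\}$. Either $\sigma<\infty$ and $b'(\sigma)<0$, or $\sigma=\infty$ and $\inf_{\R_+}(b+\alpha_0)>0$.
\end{assumption}
The stability of $\nu_\alpha^\infty$ is governed by the roots of $J(\alpha)\widehat\Theta_\alpha(z)=1$ (see \cite{Cor}), where
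\[
\Theta_\alpha(t):=\int\partial_xr^x_\alpha(t)\,\nu^\infty_\alpha(dx)
\]
and a hat denotes the Laplace transform. Proposition~\ref{prop:lin} below uses only Assumptions~\ref{as:b}--\ref{as:flow}. It shows in particular that $\widehat\Theta_\alpha$ is well defined for $\Re z>0$, extends holomorphically across the imaginary axis, and is $\mathcal C^1$ in $(\alpha,z)$ there.

Section~\ref{sec:main} contains the spectral assumptions, the theorem and an outline of the argument. The proof occupies Section~\ref{sec:proof}. Section~\ref{sec:example} is not needed for the proof: it shows that one clause of the original statement has to be corrected.

\section{Assumptions and main result}\label{sec:main}
\begin{definition}
A $T$-periodic solution of \eqref{eq:NL} is a $T$-periodic family $(\nu(t))_{t\in\R}$ of probability measures on $\R_+$ such that $\nu(0)(f^2)<\infty$ and, for $t\ge0$, $\nu(t)$ is the law of $X_t$, where $X$ solves \eqref{eq:NL}.
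\end{definition}
As recalled in \cite[Section~2]{Hopf}, the moment condition ensures that $X$ is pathwise unique. The spectral assumptions concern $\alpha_0$ and a number $\tau_0>0$.
\begin{assumption}[Simple root]\label{as:root}
$J(\alpha_0)\widehat\Theta_{\alpha_0}(i/\tau_0)=1$ and $\partial_z\widehat\Theta_{\alpha_0}(i/\tau_0)\neq0$.
\end{assumption}
\begin{assumption}[Non-resonance]\label{as:nonres}
$J(\alpha_0)\widehat\Theta_{\alpha_0}(in/\tau_0)\neq1$ for every integer $n\neq\pm1$.
\end{assumption}
For $\alpha$ near $\alpha_0$, the simple root $i/\tau_0$ continues to a root $\mathfrak Z_0(\alpha)$ of $J(\alpha)\widehat\Theta_\alpha=1$, which is $\mathcal C^1$ in $\alpha$.
\begin{assumption}[Transversality]\label{as:trans}
$\Re\,\mathfrak Z_0'(\alpha_0)\neq0$.
\end{assumption}

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{as:b}--\ref{as:flow} and \ref{as:root}--\ref{as:trans} hold. There are $v_0>0$ and a curve $(\nu_v,\alpha_v,\tau_v)_{|v|<v_0}$, with $(\alpha_v,\tau_v)$ of class $\mathcal C^1$ and $(v,t)\mapsto\nu_v(t)$ weakly continuous, that has the following properties.
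\begin{enumerate}
\item Each $\nu_v$ is a $2\pi\tau_v$-periodic solution of \eqref{eq:NL} for $J=J(\alpha_v)$.
\item At $v=0$ the curve takes the value $(\nu^\infty_{\alpha_0},\alpha_0,\tau_0)$.
\item The current $a_v(t):=J(\alpha_v)\,\nu_v(t)(f)$ is continuous and $2\pi\tau_v$-periodic. Its mean $\bar\alpha_v$ over a period satisfies $\bar\alpha_v=\alpha_v+O(v^2)$.
\item The first Fourier coefficient of the current is $v$:
\[
\frac1{2\pi\tau_v}\int_0^{2\pi\tau_v}a_v(u)\cos(u/\tau_v)\,du=v,\qquad
\int_0^{2\pi\tau_v}a_v(u)\sin(u/\tau_v)\,du=0 .
\]
\end{enumerate}
Moreover, there are $\epsilon_0,\epsilon_1>0$, depending only on $b,f,\alpha_0,\tau_0$, such that the following holds. Let $\nu$ be a non-stationary $2\pi\tau$-periodic solution of \eqref{eq:NL} for some $J>0$, with
\[ |\tau-\tau_0|<\epsilon_0,\qquad \sup_t|J\,\nu(t)(f)-\alpha_0|<\epsilon_1 . \]
Then $J=J(\alpha_v)$, $\tau=\tau_v$ and $\nu=\nu_v(\cdot+\theta)$ for some $v\in(-v_0,v_0)$ and $\theta\in[0,2\pi\tau)$.
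\end{theorem}

\begin{remark}[Comparison with the statement in \cite{Hopf}]
Apart from the $\mathcal C^1$ regularity, there are two differences.

First, the uniqueness assertion must exclude the stationary solutions $\nu^\infty_\alpha$. This is implicit in \cite{Hopf}, whose proof treats non-constant currents.

Second, item 3 is stated in \cite{Hopf} with the equality $\bar\alpha_v=\alpha_v$. This equality is false in general, by Proposition~\ref{prop:example}. It comes from the last proposition of \cite[Section~3.5]{Hopf}, according to which the mean firing rate depends only on the mean current. The proof of that proposition identifies $t\mapsto\int_{-\infty}^tH_{\ba}(t,s)h(s)\,ds$, for centered $h$, with the integral of its derivative over $[0,t]$, and so loses a constant of integration. The correct relation is \eqref{eq:second} below. (For the second-order response of the firing rate in a diffusive model, see \cite{VL}.)
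\end{remark}

Here is the idea of the proof. The firing rate $r$ of a periodic solution satisfies $r(t)=\int_{-\infty}^tK_{\ba}(t,s)r(s)\,ds$ and $1=\int_{-\infty}^tH_{\ba}(t,s)r(s)\,ds$. Multiplying by $J$ gives
\begin{equation}\label{eq:idea}
a(t)=\int_{-\infty}^tK_{\ba}(t,s)\,a(s)\,ds,\qquad J=\int_{-\infty}^tH_{\ba}(t,s)\,a(s)\,ds .
\end{equation}
The first equation is explicit, involves $\ba$ alone, and is solved by all constants. It says exactly that the second integral does not depend on $t$. So we solve the first equation and use the second to define $J$. The two sides of the first equation always have the same mean. This leaves the mean of $\ba$ free to serve as the bifurcation parameter.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Assumptions~\ref{as:b}--\ref{as:flow} are in force throughout. The spectral assumptions are used only in Section~\ref{sec:roots}. We write $\|\cdot\|$ for the supremum norm.

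\subsection{Preliminaries}
One estimate justifies all the limits and differentiations below. For $s\le t$ let
\[
R_{\ba}(t,s):=1+(t-s)+\sup_{s\le u\le t}\varphi^{\ba}_{u,s}(0)+\sup_{s\le u\le w\le t}\exp\int_u^{w}b'(\varphi^{\ba}_{\theta,s}(0))\,d\theta .
\]
\begin{lemma}\label{lem:est}
For every $N\geq0$ there are $\eta\in(0,\alpha_0)$ and $\lambda,C>0$ such that, for all measurable $\ba$ with $\|\ba-\alpha_0\|<\eta$ and all $s\le t$,
\[ R_{\ba}(t,s)^NH_{\ba}(t,s)\le Ce^{-\lambda(t-s)} . \]
\end{lemma}
\begin{proof}
Write $x_t=\varphi^{\ba}_{t,s}(0)$, and note that $f>0$ on $(0,\infty)$.

Suppose that $\sigma<\infty$. Choose $I=[\sigma-\delta,\sigma+\delta]\subset(0,\infty)$ on which $b'<0$. For small $\eta$, the velocity $b+a(t)$ is uniformly positive on $[0,\sigma-\delta]$ and uniformly negative at $\sigma+\delta$. So $x_t$ enters $I$ within a bounded time and stays there. Hence $R_{\ba}\le C(1+t-s)$ and $H_{\ba}\le Ce^{-f(\sigma-\delta)(t-s)}$.

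Suppose that $\sigma=\infty$. Let $m:=\inf(b+\alpha_0)>0$ and take $\eta\le m/2$. Then $x_t\ge m(t-s)/2$, so $H_{\ba}\le C_ye^{-f(y)(t-s)}$ for every $y>0$. If $f$ is unbounded this suffices, because $R_{\ba}\le Ce^{C(t-s)}$ by Gr\"onwall's lemma. If $f$ is bounded, then $b$ is bounded by Assumption~\ref{as:f}, and so is $\log(b+\alpha_0)$. Since
\[
\Big|\frac d{dt}\log(b(x_t)+\alpha_0)-b'(x_t)\Big|=\frac{|b'(x_t)|\,|a(t)-\alpha_0|}{b(x_t)+\alpha_0}\le\frac{\eta\|b'\|}m ,
\]
we get $R_{\ba}\le C(1+t-s)e^{\eta\|b'\|(t-s)/m}$. It remains to take $\eta$ such that $N\eta\|b'\|/m<f(1)$.
\end{proof}
From now on $N=3p+9$, with $p$ as in \eqref{eq:growth}, and $\eta,\lambda$ are the corresponding constants.

\subsection{A closed equation for the current}
For $\|\ba-\alpha_0\|<\eta$ define
\[
P_g(\ba)(t):=\int_{-\infty}^t g(\varphi^{\ba}_{t,s}(0))\,H_{\ba}(t,s)\,a(s)\,ds .
\]
By Lemma~\ref{lem:est} the integral converges if $|g(x)|\le C(1+x)^N$, in particular for $g=1$, $f$ and $f^2$. The map $P_g$ commutes with time shifts, so it preserves periodicity. Equations \eqref{eq:idea} read $\ba=P_f(\ba)$ and $J=P_1(\ba)$. By \eqref{eq:inv}, $P_g(\alpha)=J(\alpha)\nu^\infty_\alpha(g)$ for a constant $\alpha$. For continuous $\ba$, differentiation under the integral gives the conservation law
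\begin{equation}\label{eq:cons}
\frac d{dt}P_1(\ba)=\ba-P_f(\ba).
\end{equation}

\begin{proposition}\label{prop:closed}
Let $\ba$ be $T$-periodic, with $\|\ba-\alpha_0\|<\eta$. Then $\ba$ is the current of a $T$-periodic solution $\nu$ of \eqref{eq:NL}, for some $J>0$, if and only if $\ba$ is continuous and $\ba=P_f(\ba)$. In that case $J$ and $\nu$ are determined by
\begin{equation}\label{eq:shape}
J=P_1(\ba),\qquad \nu(t)(g)=J^{-1}P_g(\ba)(t).
\end{equation}
\end{proposition}
\begin{proof}
Let $\ba$ be the current of $\nu$. Apply \eqref{eq:last} with $s=-kT$, initial law $\nu(0)$, $r=\ba/J$ and $g$ bounded. The flow preserves order and $f$ is increasing, so $H^x_{\ba}(t,s)\le H_{\ba}(t,s)$, which tends to $0$ as $k\to\infty$. Therefore $J\nu(t)(g)=P_g(\ba)(t)$. By monotone convergence this holds for all $g\ge0$. The choices $g=1$ and $g=f$ give $J=P_1(\ba)$ and $\ba=P_f(\ba)$. Finally, $P_f(\ba)$ is continuous by dominated convergence.

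Conversely, let $\ba=P_f(\ba)$ be continuous. By \eqref{eq:cons}, $P_1(\ba)$ is a positive constant. So \eqref{eq:shape} defines $J>0$ and a $T$-periodic family of probability measures with $\nu(t)(f)=a(t)/J$ and $\nu(0)(f^2)<\infty$. For $s\le0\le t$ and $x=\varphi^{\ba}_{0,s}(0)$ we have
\[ \varphi^{\ba}_{t,s}(0)=\varphi^{\ba}_{t,0}(x),\qquad H_{\ba}(t,s)=H^x_{\ba}(t,0)H_{\ba}(0,s). \]
Splitting the integral that defines $P_g$ at $s=0$ therefore gives
\[
\nu(t)(g)=\int g(\varphi^{\ba}_{t,0}(x))H^x_{\ba}(t,0)\,\nu(0)(dx)+\int_0^t g(\varphi^{\ba}_{t,u}(0))H_{\ba}(t,u)\,\frac{a(u)}J\,du .
\]
Compare this with \eqref{eq:last} for the process $Y$ started at time $0$ with law $\nu(0)$. For $g=f$ we see that $\ba/J$ and $r$ solve the same Volterra equation, so $r=\ba/J$. Thus $Y$ solves \eqref{eq:NL}. For general $g$ we then see that $Y_t$ has law $\nu(t)$.
\end{proof}

\subsection{Reduction to \texorpdfstring{$2\pi$}{2pi}-periodic functions and regularity}
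Let $C^0_{2\pi}$ be the Banach space of continuous $2\pi$-periodic real functions, and $C^{0,0}_{2\pi}$ the subspace of functions with mean zero. For $\bd\in C^0_{2\pi}$ with $\|\bd-\alpha_0\|<\eta$ and for $\tau>0$, put $\ba=\bd(\cdot/\tau)$ and
\[
P_g(\bd,\tau)(t):=P_g(\ba)(\tau t),\qquad G(\bd,\tau):=\bd-P_f(\bd,\tau).
\]
The map $G$ commutes with shifts. By \eqref{eq:cons}, it takes its values in $C^{0,0}_{2\pi}$ and vanishes when $\bd$ is constant.

\begin{lemma}\label{lem:reg}
Let $g$ be $\mathcal C^2$ with $|g|+|g'|+|g''|\le C(1+x)^p$. Then $(\bd,\tau)\mapsto P_g(\bd,\tau)\in C^0_{2\pi}$ is $\mathcal C^2$, and its derivatives can be computed under the integral sign. In particular, $G$ is $\mathcal C^2$.
\end{lemma}
\begin{proof}
The function $y(s,u):=\varphi^{\ba}_{\tau(s+u),\tau s}(0)$ solves
\begin{equation}\label{eq:y}
y(s,u)=\tau\int_0^u\big[b(y(s,w))+\bd(s+w)\big]\,dw ,
\end{equation}
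and $P_g(\bd,\tau)(t)=\int_0^\infty Z(t-u,u)\,du$, where
\[
Z(s,u):=\tau\,\bd(s)\,g(y(s,u))\exp\Big(-\tau\int_0^uf(y(s,w))\,dw\Big).
\]
Extend $b,f,g$ to $\mathcal C^2$ functions on $\R$, and let $E_n$ be the space of continuous functions on $(\R/2\pi\mathbb Z)\times[0,n]$. Composition with a $\mathcal C^2$ function is a $\mathcal C^2$ map of $E_n$. The linearization of \eqref{eq:y} in $y$ is a linear Volterra equation, hence uniquely solvable. By the implicit function theorem, $y$, and then $Z$, are $\mathcal C^2$ functions of $(\bd,\tau)$ with values in $E_n$. So the integral truncated at $u=n$ is $\mathcal C^2$.

To let $n\to\infty$, write $R=R_{\ba}(\tau(s+u),\tau s)$. Constants below are locally uniform in $\tau$. Each derivative $\zeta$ of $y$ with respect to $(\bd,\tau)$, in unit directions, solves an equation $\partial_u\zeta=\tau b'(y)\zeta+q$ with $\zeta(s,0)=0$. By variation of constants, $|\zeta|\le CR^2\sup_{[0,u]}|q|$. At first order $|q|\le CR$, so $|\zeta|\le CR^3$. At second order it follows that $|q|\le CR^6$, so $|\zeta|\le CR^8$. By \eqref{eq:growth} and the chain rule, $Z$ and its first two derivatives are bounded by
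\[ CR^{3p+9}H_{\ba}(\tau(s+u),\tau s)\le Ce^{-\lambda\tau u}. \]
Hence the truncated integrals converge locally uniformly, together with their first two derivatives.
\end{proof}

\subsection{Linearization of \texorpdfstring{$G$}{G}}
\begin{proposition}\label{prop:lin}
For $|\alpha-\alpha_0|<\eta$ and $g\in\{1,f\}$ there is a kernel $\ell^g_\alpha$, of class $\mathcal C^1$ in $\alpha$, such that $|\ell^g_\alpha(t)|+|\partial_\alpha\ell^g_\alpha(t)|\le Ce^{-\lambda t}$ and
\begin{equation}\label{eq:conv}
[D_{\bd}P_g(\alpha,\tau)h](t)=\int_0^\infty\ell^g_\alpha(u)\,h(t-u/\tau)\,du .
\end{equation}
The function $\widehat H_\alpha$ has no zero on the imaginary axis, and near this axis
\begin{equation}\label{eq:factor}
\Delta(\alpha,z):=1-\widehat{\ell^f_\alpha}(z)=z\,\widehat{\ell^1_\alpha}(z),\qquad
\widehat{\ell^1_\alpha}(z)=\widehat H_\alpha(z)\big(1-J(\alpha)\widehat\Theta_\alpha(z)\big).
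\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the kernel.} Put $x_u=\varphi^\alpha_u(0)$, $\mathcal E(u,w)=\exp\int_u^wb'(x_\theta)\,d\theta$ and $U^x_g(t)=g(\varphi^\alpha_t(x))H^x_\alpha(t)$. Thus $U_1^x=H^x_\alpha$ and $U^x_f=K^x_\alpha$. Define
\begin{align*}
V_g(u,t)&:=H_\alpha(u)\,\partial_xU^x_g(t)\big|_{x=x_u}\\
&\phantom{:}=H_\alpha(u+t)\Big[g'(x_{u+t})\,\mathcal E(u,u+t)-g(x_{u+t})\int_u^{u+t}f'(x_w)\,\mathcal E(u,w)\,dw\Big].
\end{align*}
With $R=R_\alpha(u+t,0)$ we have $|\partial_\alpha x_w|\le R^2$ and $|\partial_\alpha\mathcal E(u,w)|\le CR^4$ for $w\le u+t$. So Lemma~\ref{lem:est} gives $|V_g|+|\partial_\alpha V_g|\le Ce^{-\lambda(u+t)}$, and likewise $|U^0_g|+|\partial_\alpha U^0_g|\le Ce^{-\lambda t}$. The kernel
\[
\ell^g_\alpha(t):=U^0_g(t)+\alpha\int_0^\infty V_g(u,t)\,du\overset{\eqref{eq:inv}}{=}U^0_g(t)+J(\alpha)\int\partial_xU^x_g(t)\,\nu^\infty_\alpha(dx)
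\]
therefore satisfies the stated bounds.

The derivative of $\varphi^{\ba}_{s+w,s}(0)$ at $\ba=\alpha$ in a direction $h$ is $\int_0^w\mathcal E(u,w)h(s+u)\,du$. Hence the derivative of $g(\varphi^{\ba}_{t,s}(0))H_{\ba}(t,s)a(s)$ is
\[
U^0_g(t-s)h(s)+\alpha\int_0^{t-s}V_g(u,t-s-u)\,h(s+u)\,du .
\]
By Fubini's theorem, its integral over $s<t$ is $\int_0^\infty\ell^g_\alpha(u)h(t-u)\,du$. Rescaling time gives \eqref{eq:conv}.

\emph{Step 2: the Laplace transforms.} Let $\Re z>0$. From $H^x_\alpha(t)=1-\int_0^tK^x_\alpha$ we get $\ell^1_\alpha(t)=1-\int_0^t\ell^f_\alpha$. So $z\widehat H_\alpha=1-\widehat K_\alpha$ and $z\widehat{\ell^1_\alpha}=\Delta$. Iterating the Volterra equation $r^x_\alpha=K^x_\alpha+K_\alpha*r^x_\alpha$ gives
\[ r^x_\alpha=K^x_\alpha+r^0_\alpha*K^x_\alpha,\qquad r^0_\alpha=\sum_{n\ge1}K_\alpha^{*n}. \]
Differentiate in $x$ and integrate against $\nu^\infty_\alpha$, as the bound on $V_f$ allows. With $\Xi_\alpha:=\int\partial_xK^x_\alpha\,\nu^\infty_\alpha(dx)$ we obtain $\Theta_\alpha=\Xi_\alpha+r^0_\alpha*\Xi_\alpha$, so that $\widehat\Theta_\alpha=\widehat\Xi_\alpha/(1-\widehat K_\alpha)$. Consequently
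\[
\Delta=1-\widehat K_\alpha-J(\alpha)\widehat\Xi_\alpha=z\widehat H_\alpha\big(1-J(\alpha)\widehat\Theta_\alpha\big),
\]
which proves \eqref{eq:factor} for $\Re z>0$.

On $\Re z>-\lambda$, the functions $\widehat{\ell^g_\alpha}$ and $\widehat H_\alpha$ are holomorphic in $z$ and $\mathcal C^1$ in $(\alpha,z)$. We have $\widehat H_\alpha(0)>0$. Since $K_\alpha$ is a probability density, $|\widehat K_\alpha(i\xi)|<1$ for real $\xi\ne0$, and so $\widehat H_\alpha(i\xi)\ne0$. Thus $1-J(\alpha)\widehat\Theta_\alpha=\widehat{\ell^1_\alpha}/\widehat H_\alpha$ extends across the imaginary axis with the same regularity, and \eqref{eq:factor} persists.
\end{proof}

By \eqref{eq:conv}, $D_{\bd}G(\alpha,\tau)$ multiplies the $n$-th Fourier coefficient by $\Delta(\alpha,in/\tau)$. Also, $J(\alpha)=P_1(\alpha,\tau)$ is $\mathcal C^2$, with $J'(\alpha)=\widehat{\ell^1_\alpha}(0)$. In view of \eqref{eq:factor}, Assumptions~\ref{as:root}--\ref{as:trans} are therefore equivalent to
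\begin{gather}
\Delta=0,\quad\partial_z\Delta\neq0,\quad\Re\big(\partial_\alpha\Delta/\partial_z\Delta\big)\neq0\qquad\text{at }(\alpha_0,i/\tau_0),\label{eq:S1}\\
\Delta(\alpha_0,in/\tau_0)\neq0\ \text{ for }|n|\ge2,\qquad J'(\alpha_0)\neq0 .\label{eq:S2}
\end{gather}

\subsection{The roots of \texorpdfstring{$G$}{G}}\label{sec:roots}
Let $W\subset C^0_{2\pi}$ consist of the functions whose Fourier coefficients of orders $0$ and $\pm1$ vanish. Thus $C^{0,0}_{2\pi}=W\oplus\operatorname{Span}(\cos,\sin)$.

\begin{proposition}\label{prop:roots}
For every small $v_0>0$ there is a $\mathcal C^1$ curve $(w_v,\bar\alpha_v,\tau_v)_{|v|<v_0}$ in $W\times\R^2$, equal to $(0,\alpha_0,\tau_0)$ at $v=0$, such that $\bd_v:=\bar\alpha_v+v(2\cos+w_v)$ satisfies $G(\bd_v,\tau_v)=0$. Every root $(\bd,\tau)$ of $G$ that is close enough to $(\alpha_0,\tau_0)$, with $\bd$ non-constant, has the form $(\bd_v(\cdot+\theta),\tau_v)$.
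\end{proposition}
\begin{proof}
The operator $L:=D_{\bd}G(\alpha_0,\tau_0)$ preserves $W$, and it is injective on $W$ by \eqref{eq:S2}. Moreover $I-L$ is a convolution with an integrable kernel, so it is compact by the Arzel\`a--Ascoli theorem. By the Fredholm alternative, $L$ is an isomorphism of $W$.

\emph{Existence.} Define a $\mathcal C^1$ map with values in $C^{0,0}_{2\pi}$ by
\[
\Phi(v,w,\alpha,\tau):=\int_0^1D_{\bd}G\big(\alpha+sv(2\cos+w),\tau\big)(2\cos+w)\,ds .
\]
Since $G(\alpha,\tau)=0$, we have $v\,\Phi=G(\alpha+v(2\cos+w),\tau)$. At $v=0$,
\[
\Phi(0,w,\alpha,\tau)=D_{\bd}G(\alpha,\tau)w+2\Re\big[\Delta(\alpha,i/\tau)e^{it}\big].
\]
This vanishes at $(w,\alpha,\tau)=(0,\alpha_0,\tau_0)$, where its derivative is
\[
(\dot w,\dot\alpha,\dot\tau)\longmapsto L\dot w+2\Re\Big[\Big(\dot\alpha\,\partial_\alpha\Delta-\frac{\dot\tau}{\tau_0^2}\,i\,\partial_z\Delta\Big)e^{it}\Big].
\]
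By \eqref{eq:S1}, the numbers $\partial_\alpha\Delta$ and $i\,\partial_z\Delta$ are linearly independent over $\R$. So this derivative is an isomorphism from $W\times\R^2$ onto $C^{0,0}_{2\pi}$. The implicit function theorem gives the curve. It also shows that, for $|v|<v_0$, the point $(w_v,\bar\alpha_v,\tau_v)$ is the only zero of $\Phi(v,\cdot)$ in a fixed neighborhood of $(0,\alpha_0,\tau_0)$.

\emph{Uniqueness.} Let $G(\bd,\tau)=0$ with $\bd$ non-constant. After a shift, $\bd=\alpha+2v\cos+y$ with $\alpha,v\in\R$ and $y\in W$. Since $G$ is $\mathcal C^1$ and $L\cos=0$,
\[
0=G(\bd,\tau)-G(\alpha,\tau)=Ly+o(|v|+\|y\|)\qquad\text{as }(\bd,\tau)\to(\alpha_0,\tau_0).
\]
Inverting $L$ gives $\|y\|=o(|v|+\|y\|)$. So, close to $(\alpha_0,\tau_0)$, we have $v\ne0$ and $y/v$ is small. As $\Phi(v,y/v,\alpha,\tau)=0$, we conclude that $(y/v,\alpha,\tau)=(w_v,\bar\alpha_v,\tau_v)$.
\end{proof}

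\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:closed}, $\ba_v:=\bd_v(\cdot/\tau_v)$ is the current of a $2\pi\tau_v$-periodic solution $\nu_v$ with coupling constant $J_v$, where
\[
J_v=P_1(\bd_v,\tau_v),\qquad \nu_v(t)(g)=J_v^{-1}P_g(\bd_v,\tau_v)(t/\tau_v).
\]
By Lemma~\ref{lem:reg}, $J_v$ is $\mathcal C^1$ in $v$, and $\nu_v(t)(g)$ is continuous in $(v,t)$ for every compactly supported $g$ of class $\mathcal C^2$. This gives the weak continuity. At $v=0$ we find $J(\alpha_0)$ and $\nu^\infty_{\alpha_0}$. Since $J'(\alpha_0)\neq0$, for small $v_0$ the relation $J(\alpha_v)=J_v$ defines a $\mathcal C^1$ function $\alpha_v$ through $\alpha_0$. Items 1, 2 and 4 follow.

The mean of $\ba_v$ is $\bar\alpha_v$. Expand $P_1(\bd_v,\tau_v)$ around the constant $\bar\alpha_v$ and average over a period. The linear term has mean zero by \eqref{eq:conv}, so
\begin{equation}\label{eq:second}
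J(\alpha_v)=J(\bar\alpha_v)+c\,v^2+o(v^2),\qquad
c:=\frac1{4\pi}\int_0^{2\pi}D^2_{\bd}P_1(\alpha_0,\tau_0)[2\cos,2\cos](t)\,dt .
\end{equation}
This gives item 3.

Finally, let $\nu$ be as in the last assertion, with current $\ba$, and take $\epsilon_1\le\eta$. By Proposition~\ref{prop:closed}, $(\ba(\tau\,\cdot),\tau)$ is a root of $G$. The current is not constant, since otherwise $\nu$ would be stationary by \eqref{eq:shape}. For small $\epsilon_0$ and $\epsilon_1$, Proposition~\ref{prop:roots} gives $\tau=\tau_v$ and $\ba=\ba_v(\cdot+\theta)$ with $\theta\in[0,2\pi\tau)$. Then \eqref{eq:shape} gives $J=J(\alpha_v)$ and $\nu=\nu_v(\cdot+\theta)$.
\end{proof}

\section{An explicit example}\label{sec:example}
We now show that the term $O(v^2)$ in item 3 cannot be removed. As in \cite[Section~4]{Hopf}, we use a linear drift, a sharp threshold and a weak current. The rate used there is a step function, whereas a counterexample has to satisfy Assumption~\ref{as:f}. For $\beta>0$ and $\alpha_0\in(0,1)$, let
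\[
b(x)=2-\alpha_0-x,\qquad f(x)=\beta^{-1}e^{(x-1)/\beta}\quad\text{for }0\le x\le3,
\]
and continue $f$ beyond $3$ by its Taylor polynomial of degree two at that point. Assumptions~\ref{as:b}--\ref{as:flow} hold, with $\sigma=2$.

\begin{proposition}\label{prop:example}
For every small enough $\beta$, one can choose $\alpha_0$ and $\tau_0$ so that Assumptions~\ref{as:root}--\ref{as:trans} hold and the constant $c$ in \eqref{eq:second} is negative.
\end{proposition}
In this example $J(\alpha_v)\ne J(\bar\alpha_v)$ for all small $v\neq0$. No other choice of curve can restore the equality in item 3. Indeed, together with the uniqueness assertion, that equality would force every nearby non-stationary periodic solution with mean current $\bar\alpha$ to have coupling constant $J(\bar\alpha)$.

The rest of the section proves the proposition. All limits are taken as $\beta\to0$.

\subsection{The sharp threshold limit}
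Put $x_w=2(1-e^{-w})$ and $\tilde h(s,w)=\int_0^we^{u-w}h(s+u)\,du$, so that $|\tilde h|\le\|h\|$. For small $h$ we have $\varphi^{\alpha_0+h}_{s+w,s}(0)=x_w+\tilde h(s,w)\in[0,3]$, and hence
\begin{equation}\label{eq:Hex}
H_{\alpha_0+h}(s+u,s)=\exp\Big(-\int_0^uf(x_w)\,e^{\tilde h(s,w)/\beta}\,dw\Big).
\end{equation}
The following objects do not depend on $\alpha_0$:
\[
\Lambda(u)=\int_0^uf(x_w)\,dw,\quad H=e^{-\Lambda},\quad K=-H',\quad
\mu(dw,du)=\beta^{-1}f(x_w)H(u)\ind{0<w<u}\,dw\,du .
\]
Let $t_*=\log2$, so that $x_{t_*}=1$. The function $y\mapsto\beta f(x_{t_*+\beta y})=\exp((1-e^{-\beta y})/\beta)$, extended by $0$ for $y<-t_*/\beta$, is non-decreasing, is at most $e^y$, and tends to $e^y$. Since $e^2>7$, for small $\beta$ we get
\[
7(y-2)\le\Lambda(t_*+\beta y)\le e^y,\qquad \Lambda(t_*+\beta y)\to e^y .
\]
This has three consequences.
\begin{enumerate}
\item[(a)] If $S$ has density $K$, then the density of $(S-t_*)/\beta$ is at most $Ce^{-|y|}$ and tends to $e^{y-e^y}$.
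\item[(b)] In the variables $(w,u)=(t_*+\beta y',t_*+\beta y)$, the density of $\mu$ is bounded by $Ce^{y'}\min(1,e^{-7y})\ind{y'<y}$ and tends to the probability density $e^{y'-e^y}\ind{y'<y}$. So $\mu\to\delta_{(t_*,t_*)}$ weakly, with all moments.
\item[(c)] $\int_0^\infty(\Lambda+\Lambda^2)H\,du=O(\beta)$.
\end{enumerate}
Let $\kappa>0$ be the variance of the limit law in (a), and let $S'$ be an independent copy of $S$. By (a) and dominated convergence,
\begin{equation}\label{eq:char}
1-|\widehat K(i\xi)|^2=\E\big[1-\cos\xi(S-S')\big]\sim\kappa\beta^2\xi^2\qquad\text{whenever }0\ne\beta\xi\to0 .
\end{equation}

The second derivative of \eqref{eq:Hex} at $h=0$ has norm at most $\beta^{-2}(\Lambda+\Lambda^2)H$. Put $M[h,k](t)=\int\tilde h(t-u,w)\,k(t-u)\,\mu(dw,du)$. In the original time scale, Lemma~\ref{lem:reg} and (c) give
\begin{align}
DP_1(\alpha_0)h&=\int_0^\infty H(u)h(\cdot-u)\,du-\alpha_0M[h,1],\label{eq:D1}\\
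D^2P_1(\alpha_0)[h,k]&=-M[h,k]-M[k,h]+O(\alpha_0/\beta)\,\|h\|\,\|k\| .\label{eq:D2}
\end{align}
For imaginary $z$ and $e_z(t):=e^{zt}$, we have $\tilde e_z(s,w)=e^{zs}(e^{zw}-e^{-w})/(1+z)$. So \eqref{eq:factor} and \eqref{eq:D1} yield
\[
\Delta(\alpha_0,z)=1-\widehat K(z)-\alpha_0A(z),\qquad
A(z):=\frac z{1+z}\int e^{-zu}(e^{zw}-e^{-w})\,\mu(dw,du).
\]
By (a) and (b), the following limits hold in $\mathcal C^1$ on compact subsets of $i\R$:
\[
\widehat K(z)\to e^{-zt_*},\qquad A(z)\to\frac z{1+z}\Big(1-\frac12e^{-zt_*}\Big).
\]
Let $\omega_*=2\pi/t_*>9$. The limit of $A(i\omega_*)$ is $A_*=i\omega_*/(2+2i\omega_*)$, and
\begin{equation}\label{eq:A}
\Re A_*=\frac{\omega_*^2}{2(1+\omega_*^2)}>0.49,\qquad \sup_{i\R}|A|\le\int(1+e^{-w})\,d\mu\to\frac32 .
\end{equation}

\subsection{Construction of the bifurcation point}
Near $\xi=\omega_*$, the ratio $(1-\widehat K(i\xi))/A(i\xi)$ converges uniformly. Its limit vanishes at $\omega_*$ with derivative $it_*/A_*$, whose imaginary part is positive. By the intermediate value theorem, the ratio is real at some point $\omega=\omega(\beta)$ with $\omega\to\omega_*$. Let $\alpha_0$ be its value there, and let $\tau_0=1/\omega$. Then $\alpha_0\to0$ and $\widehat K(i\omega)=1-\alpha_0A(i\omega)$. By \eqref{eq:char},
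\begin{equation}\label{eq:alpha0}
2\alpha_0\Re A_*\sim\kappa\beta^2\omega^2 .
\end{equation}
Thus $\alpha_0\in(0,1)$ for small $\beta$, we have $\Delta(\alpha_0,i\omega)=0$, and the factor $\alpha_0/\beta$ in \eqref{eq:D2} tends to $0$.

\emph{Proof of \eqref{eq:S1}.} We have $\partial_z\Delta(\alpha_0,i\omega)\to t_*$. Applying \eqref{eq:D2} with $h=e_{i\omega}$ and $k=1$ gives
\[
\partial_\alpha\Delta(\alpha_0,i\omega)=-A(i\omega)-i\omega\int(1-e^{-w})e^{-i\omega u}\,d\mu+o(1)\longrightarrow-A_*-\frac{i\omega_*}2 .
\]
So $\Re(\partial_\alpha\Delta/\partial_z\Delta)\to-\Re A_*/t_*\neq0$.

\emph{Proof of \eqref{eq:S2}.} Taking $h=1$ in \eqref{eq:D1} gives $J'(\alpha_0)=\E S+O(\alpha_0)\to t_*$. Now suppose that $\Delta(\alpha_0,in\omega)=0$ along a sequence $\beta\to0$, for integers $n=n(\beta)$ with $|n|\ge2$. By \eqref{eq:A},
\begin{equation}\label{eq:res}
1-|\widehat K(in\omega)|^2\le2\alpha_0|A(in\omega)|\le(3+o(1))\,\alpha_0 .
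\end{equation}
In particular $|\widehat K(in\omega)|\to1$. By (a), the characteristic function of $(S-t_*)/\beta$ converges uniformly to that of a probability density. The modulus of the latter stays away from $1$ outside any neighborhood of $0$, so $\beta n\omega\to0$. By \eqref{eq:char} and \eqref{eq:alpha0}, the left-hand side of \eqref{eq:res} is then equivalent to $2n^2\alpha_0\Re A_*$, which exceeds $3.9\,\alpha_0$. This is a contradiction.

\emph{The sign of $c$.} Apply \eqref{eq:D2} with $h=k=e_{i\omega}+e_{-i\omega}$ and average over a period. Only the terms $M[e_{\pm i\omega},e_{\mp i\omega}]$ have a non-zero mean, so by (b)
\[
c=-2\Re\int\frac{e^{i\omega w}-e^{-w}}{1+i\omega}\,d\mu+o(1)\longrightarrow-\frac1{1+\omega_*^2}<0 .
\]
Proposition~\ref{prop:example} is proved. \qed

\end{document}
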